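# The Maslov cocycle from the triangular form of a word

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kramer and Tent constructed a Witt group valued Maslov cocycle for hyperbolic unitary groups over arbitrary division rings. They proved that it is natural and stable and that it reduces to the kernel of the signed discriminant. They also identified it with a Steinberg symbol and, over ℝ and ℂ, with the first Chern class. We give a short proof of all these statements. To each word in the unitary group we attach a block triangular form. Concatenating words gives the cocycle, the determinant of the form gives the reduction, and the argument of a related determinant gives the Chern class.

## 1. The theorem

Let $D$ be a division ring of any characteristic with involution $*$, and let $\varepsilon=\pm1$. Spaces are finite-dimensional right $D$-spaces. Forms are sesquilinear, and linear in the second variable. A form is $\varepsilon$-hermitian if $b(x,y)=\varepsilon\, b(y,x)^*$.

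Let $W$ be the Witt group of nondegenerate $\varepsilon$-hermitian forms. For a possibly degenerate $\varepsilon$-hermitian space $K$, write $[K]\in W$ for the class of $K/\operatorname{rad}K$. A form-preserving surjection $K\to K'$ gives $[K]=[K']$.

Let $M=X\oplus Y=D^n\oplus D^n$ carry the hyperbolic $(-\varepsilon)$-hermitian form $h(m,m')=m^*Hm'$, and let $U=U(M)$ be its isometry group. Here
$$H=\begin{pmatrix}0&-\varepsilon\\1&0\end{pmatrix},\qquad\text{and}\qquad u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}\in U\quad\text{for } t=\varepsilon t^*.$$
A *Lagrangian* is a subspace $L=L^\perp$. Following C. T. C. Wall [W2], attach to three Lagrangians the space
$$T(L_0,L_1,L_2)=\{(x,y,z)\in L_0\oplus L_1\oplus L_2: x+y+z=0\}$$
with the form $\big((x,y,z),(x',y',z')\big)\mapsto h(z,y')$. This form is $\varepsilon$-hermitian (§2). Put
$$\tau(L_0,L_1,L_2)=[T(L_0,L_1,L_2)],\qquad c(g,g')=\tau(X,gX,gg'X).$$

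For $\varepsilon=1$ we need two more definitions. Let $I\!I\subset W$ be the subgroup generated by hermitian matrices of size divisible by 4 and Dieudonné determinant 1. (It is the kernel of the signed discriminant, but we do not use this.) Call $g\in U$ a *shear* if $(1-g)^2=0$, and let $EU$ be the group generated by the shears. This is the usual elementary unitary group (§7).

**Theorem.**

**(a)** *The function $\tau$ is a $U$-invariant alternating 2-cocycle on the set of all Lagrangians, and $\tau(X,Y,u_tY)=[t]$. So $c$ defines a class $\mathsf m\in H^2(U;W)$.*

**(b)** *The cocycle $c$ commutes with extension of scalars and with restriction along $U(M_1)\subset U(M_1\oplus M_2)$, for $M_1,M_2$ hyperbolic.*

*In the remaining parts $\varepsilon=1$.*

**(c)** *The restriction of $\mathsf m$ to $EU$ comes from a class $\widetilde{\mathsf m}\in H^2(EU;I\!I)$. This class is unique if $D$ has infinitely many $*$-fixed elements.*

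**(d)** *Let $D$ be an infinite field and $*=\mathrm{id}$. The central extension of $\mathrm{Sp}_{2n}D$ defined by $\widetilde{\mathsf m}$ is given by the homomorphism*
$$KSp_2D\to I\!I,\qquad \{r,s\}\mapsto\langle1,-r,-s,rs\rangle .$$

**(e)** *For $\mathrm{Sp}_{2n}\mathbb R$ and $\mathrm{SU}(n,n)$, the isomorphism $\frac14\operatorname{sig}:I\!I\to\mathbb Z$ takes $\widetilde{\mathsf m}$ to the class of the universal covering group, that is, to the first Chern class.*

As in [KT], the sign of the Chern class is a matter of convention.

### Earlier proofs

The theorem is due to Kramer and Tent [KT, 5.3, 6.2, 6.7, 7.7, 9.4, 9.7, 9.12]. They work with pairwise opposite Lagrangians, and they pass to group cohomology when $\{a:a=\varepsilon a^*\}$ is infinite. We check in §7 that our class is theirs.

Theirs is the only proof I know in this generality. It uses the flag complex of the opposition graph, a projectivity groupoid, products of graphs, based Lagrangians and a comparison of double complexes. Parts (d) and (e) also use the explicit Steinberg cocycle and theorems of Moore, Matsumoto and Deodhar.

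For symplectic groups over fields of characteristic $\ne2$, individual parts have other proofs.

- **The cocycle identity** is classical [LV]. The simplest proof I know is that of Thomas [Th], by isotropic reduction of spaces attached to polygons of Lagrangians. The hermitian case over such fields can be reduced to the symplectic case [CG].
- **The reduction** is proved with oriented Lagrangians in [PPS], and less computationally by Fintzen and Kaletha [FK, A.4]. Pitsch [Pi] uses the Sturm sequences of Barge and Lannes [BL].
- **Part (d)** for $n=1$ is due to Nekovář [Ne] and Barge [Ba].
- **Part (e)** for $\mathrm{Sp}_{2n}\mathbb R$ is due to Turaev [Tu].

### What is new

The contribution is the proof. It rests on two short facts about one triangular form, Propositions 3 and 4, which replace the separate arguments for the cocycle identity, the reduction and the Chern class.

For the bare cocycle identity, Thomas's argument is about as short as ours. It leaves the discriminant and the Chern class to be computed by other means. Here the reduction comes down to the fact that a unipotent matrix has determinant 1, and the Chern class comes from following two line segments of matrices.

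We use no general position, orientations, induction on dimension, or case distinctions on how Lagrangians meet. As a by-product, the cocycles are explicit and defined everywhere, and (b) holds for the cocycle itself. Parts (a), (b) and existence in (c) need no assumption on the size of $D$.

Several ingredients are borrowed. The form of a one-letter word is G. E. Wall's form of an isometry [W1]. Turaev used it over $\mathbb R$. Gilmer and Masbaum [GM] used its restriction to a Lagrangian over $\mathbb Q$, together with results of Turaev and Walker. Forms attached to words occur as Seifert matrices in Picard–Lefschetz theory, as linking matrices in [GM], and as Sylvester matrices in [BL, Pi].

### Standard facts used

- **(F1)** A nondegenerate $\varepsilon$-hermitian space with a totally isotropic subspace of half its dimension is zero in $W$ [Sch, 7.3.7].
- **(F2)** Every totally isotropic subspace of $M$ can be moved into $X$ by an element of $U$ (Witt's theorem, [HO, 6.2.12]). In particular, $U$ is transitive on Lagrangians.
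- **(F3)** The Dieudonné determinant is multiplicative. On an invertible block triangular matrix it is the product of the determinants of the diagonal blocks.
- **(F4)** The group $EU$ is perfect if $D$ has infinitely many $*$-fixed elements [HO, 6.3.15]. It equals $\mathrm{Sp}_{2n}D$ in the symplectic case, and $\mathrm{SU}(n,n)$ for $\mathbb C$ with conjugation [HO, §6.4].

Sections 5 and 6 also recall the standard descriptions of $KSp_2$ and of the universal cover.

## 2. Preliminaries

**Lemma 1.** *For every subspace $S$ of an $\varepsilon$-hermitian space $K$, we have $[K]=[S]+[S^\perp]$.*

*Proof.* After dividing by the radical, we may assume that $K$ is nondegenerate. Then $I=S\cap S^\perp$ is the radical of both $S$ and $S^\perp$. Write $S=S_0\oplus I$ and $S^\perp=S_1\oplus I$. The spaces $S_0$ and $S_1$ are nondegenerate and orthogonal to each other. The orthogonal complement of $S_0\oplus S_1$ has dimension $2\dim I$ and contains $I$, so it is zero in $W$ by (F1). ∎

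On $T(L_0,L_1,L_2)$, the relations $x+y+z=x'+y'+z'=0$ give
$$h(z,y')=-h(x,y')=h(x,z')=-h(y,z')=\varepsilon\,h(z',y)^*.$$
So the form is $\varepsilon$-hermitian. It is unchanged by cyclic permutations of the Lagrangians and changes sign under transpositions. It is zero if $L_1=L_2$, and hence whenever two of the Lagrangians coincide. Thus $\tau$ is alternating, and it is clearly $U$-invariant.

The space $T(X,Y,u_tY)$ consists of the triples $\big((-t\xi,0),(0,-\xi),(t\xi,\xi)\big)$ with $\xi\in D^n$. Its form is $\varepsilon\,\xi^*t^*\xi'=\xi^*t\xi'$. Hence $\tau(X,Y,u_tY)=[t]$.

**Proof of (b).** Extension of scalars commutes with kernels and radicals, and therefore with $\tau$. The construction of $T$ also commutes with orthogonal sums. Taking $X=X_1\oplus X_2$, we get
$$c(g\oplus1,g'\oplus1)=c(g,g')+\tau(X_2,X_2,X_2)=c(g,g').\qquad∎$$

## 3. The triangular form of a word

For $g\in U$ put $E_g=(1-g)M$. Since $g$ is an isometry,
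$$h((1-g)m,m')=-h(gm,(1-g)m').\tag{1}$$
Hence $E_g^\perp=\ker(1-g)$. So the formula
$$b_g(e,(1-g)m')=h(e,m')$$
defines a nondegenerate form on $E_g$. This is Wall's form. For $e=(1-g)m$ and $e'=(1-g)m'$, equation (1) reads
$$b_g(e,e')=h(e-m,e')=h(e,e')+\varepsilon\,b_g(e',e)^*.\tag{2}$$

Now let $w=(g_1,\dots,g_k)$ be a word in $U$, with product $\bar w=g_1\cdots g_k$. On $E=E_{g_1}\oplus\dots\oplus E_{g_k}$ define
$$b(e,e')=\sum_i b_{g_i}(e_i,e_i')+\sum_{i<j}h(e_i,e_j').$$
This form is block triangular with nondegenerate diagonal blocks, so it is nondegenerate.

Define $v:E\to M$ by $ve=\sum e_i$. Define $d:M\to E$ by recording the steps of a vector as the letters act on it:
$$m_i=g_{i+1}\cdots g_km,\qquad (dm)_i=m_i-m_{i-1}=(1-g_i)m_i.$$

**Lemma 2.** *We have*
$$b(e,e')-\varepsilon\,b(e',e)^*=h(ve,ve'),\tag{3}$$
$$vd=1-\bar w,\qquad b(e,dm)=h(ve,m).\tag{4}$$

*Proof.* On the left of (3), the diagonal blocks contribute $\sum_i h(e_i,e_i')$ by (2). The other blocks contribute $\sum_{i\neq j}h(e_i,e_j')$.

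For (4), telescoping gives $\sum_{j>i}(dm)_j=m-m_i$. The case $i=0$ is the first identity. The second follows from
$$b(e,dm)=\sum_i\big(h(e_i,m_i)+h(e_i,m-m_i)\big)=h(ve,m).\qquad∎$$

By (3), the form $b$ is $\varepsilon$-hermitian on $K=v^{-1}(X)$. Put
$$\sigma(w)=[K]\in W.$$

**Proposition 3 (product formula).** *For any two words,*
$$\sigma(w_1w_2)=\sigma(w_1)+\sigma(w_2)+c(\bar w_1,\bar w_2).$$

*Proof.* In this proof the indices 1 and 2 refer to the two words, and $g_i=\bar w_i$. Symbols without an index refer to $w_1w_2$, so $E=E_1\oplus E_2$.

The subspace $S=K_1\oplus K_2$ of $K$ is an orthogonal sum, because $h(X,X)=0$. By Lemma 1, it suffices to show that its orthogonal $S^\perp$ in $K$ has class $c(g_1,g_2)$.

For $y,z\in X$ put $p(y,z)=(d_1y,0)+dz$. By (4) and the triangular shape of $b$,
$$b(e,p(y,z))=h(v_1e_1,y)+h(ve,z),\tag{5}$$
$$v\,p(y,z)=y+z-g_1y-g_1g_2z.\tag{6}$$
The right side of (5) vanishes for all $y,z\in X$ exactly when $v_1e_1$ and $ve$ lie in $X$, that is, when $e\in S$. Since $b$ is nondegenerate, the vectors $p(y,z)$ are therefore exactly the vectors $p\in E$ with $b(S,p)=0$.

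By (6), $p(y,z)$ lies in $K$ exactly when $g_1y+g_1g_2z\in X$. So we have a linear surjection
$$T(X,g_1X,g_1g_2X)\to S^\perp,\qquad (x,g_1y,g_1g_2z)\mapsto p(y,z).$$

Let $p=p(y,z)$ and $p'=p(y',z')$ lie in $S^\perp$. Then $vp\in X$. Since $p_2=d_2z$, we also have $v_1p_1=vp-(1-g_2)z\equiv g_2z \pmod X$. Now (5) gives
$$b(p,p')=h(g_2z,y')=h(g_1g_2z,g_1y').$$
So the surjection preserves the forms. ∎

**Proof of (a).** Expand $\sigma$ of a three-letter word $(g_1,g_2,g_3)$ in the two possible ways. This gives
$$c(g_1,g_2)+c(g_1g_2,g_3)=c(g_2,g_3)+c(g_1,g_2g_3).$$
By invariance, this is the cocycle identity for $\tau$ on $(X,\,g_1X,\,g_1g_2X,\,g_1g_2g_3X)$. By (F2), every quadruple of Lagrangians is a translate of one of these. The other assertions were proved in §2. ∎

## 4. Relations and the reduction

From now on $\varepsilon=1$, except in the comparison of classes in §7. For a word $w$ and an endomorphism $P$ of $M$, define a form on $E$ by
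$$q_P(e,e')=b(e,e')-h(ve,Pve')=b\big(e,(1-dPv)e'\big).\tag{7}$$
The second equality is (4). Let $P_X$ be the projection onto $X$ along $Y$, and write $q=q_{P_X}$. Determinants are taken in a basis of $E$ made of bases of the $E_{g_i}$. Call $w$ a *relation* if $\bar w=1$.

**Proposition 4.** *Let $w$ be a relation. Then every $q_P$ is nondegenerate, and $\det q_P=\prod_i\det b_{g_i}$. The form $q$ is hermitian, and $[q]=\sigma(w)$.*

*Proof.* By (4) we have $vd=0$. So $(dPv)^2=0$, and $1-dPv$ is unipotent. The first assertion now follows from (7) and (F3).

We have $h(m,P_Xm')+h(P_Xm,m')=h(m,m')$. Together with (3), this shows that $q$ is hermitian. It agrees with $b$ on $K$.

Since $vd=0$, we have $dX\subset K$ and $q(e,dm)=h(ve,m)$. So the $q$-orthogonal of $dX$ is $K$, and $dX$ is totally isotropic. Lemma 1 gives $[q]=[dX]+[K]=\sigma(w)$. ∎

**Proof of (c).** If $g$ is a shear, then $E_g\subset\ker(1-g)=E_g^\perp$, so $b_g$ is hermitian by (2). For a word $w$ in shears put
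$$a=b_{g_1}\oplus\dots\oplus b_{g_k},\qquad \mu(w)=\sigma(w)-[a].$$
Since $[a]$ is additive under concatenation, $\mu$ satisfies the same product formula as $\sigma$.

If $w$ is a relation, then $\mu(w)=[q]-[a]$. By Proposition 4, the hermitian matrices $q$ and $a$ have the same size $N$ and the same determinant. Since $a^{-1}$ is congruent to $a$, the class $\mu(w)$ is represented by the sum of $q\oplus(-a^{-1})$ and $N$ hyperbolic planes. This matrix has size $4N$ and determinant 1. Hence $\mu(w)\in I\!I$.

The inverse of a shear is a shear. So for each $g\in EU$ we can choose a word $w_g$ in shears with product $g$. Define
$$\tilde c(g,g')=\mu(w_gw_{g'}w_f)-\mu(w_{gg'}w_f),\qquad f=(gg')^{-1}.\tag{8}$$
Both words are relations, so $\tilde c$ takes values in $I\!I$. The product formula gives
$$\tilde c(g,g')=c(g,g')+\mu(w_g)+\mu(w_{g'})-\mu(w_{gg'}).$$
So $\tilde c$ is a cocycle cohomologous to $c$. Put $\widetilde{\mathsf m}=[\tilde c]$.

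For uniqueness, suppose that two $I\!I$-valued cocycles differ by the coboundary of $\varphi:EU\to W$. Then $\varphi \bmod I\!I$ is a homomorphism. It vanishes because $EU$ is perfect, so $\varphi$ takes values in $I\!I$. ∎

## 5. Steinberg symbols

Let $D$ be an infinite field and $*=\mathrm{id}$. We recall the meaning of the symbols in (d); see [St, §§6–7] and [Ma, 5.11].

The universal central extension $\mathrm{St}\to\mathrm{Sp}_{2n}D$ contains lifts $x_+(t)$ and $x_-(t)$ of the upper and lower elementary matrices of the first hyperbolic plane. Put
$$\omega(r)=x_+(r)\,x_-(-r^{-1})\,x_+(r),\qquad \eta(r)=\omega(r)\,\omega(1)^{-1}.$$
These lift $\left(\begin{smallmatrix}0&r\\-r^{-1}&0\end{smallmatrix}\right)$ and $\operatorname{diag}(r,r^{-1})$. They satisfy
$$[\eta(r),x_+(t)]=x_+((r^2-1)t),\qquad x_-(t)=\omega(1)\,x_+(-t)\,\omega(1)^{-1}.\tag{9}$$
The kernel $KSp_2D$ is generated by the symbols $\{r,s\}=\eta(r)\eta(s)\eta(rs)^{-1}$.

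**Proof of (d).** By universality, $\mathrm{St}$ maps to the extension defined by $c$. In other words, there is a function $\ell:\mathrm{St}\to W$ with
$$\ell(\xi\xi')=\ell(\xi)+\ell(\xi')+c(\bar\xi,\bar\xi'),$$
where bars denote images in $\mathrm{Sp}_{2n}D$. The restriction of $\ell$ to $KSp_2D$ is the homomorphism that classifies $\mathsf m$. Since $I\!I\to W$ is injective, it also classifies $\widetilde{\mathsf m}$.

As $\tau$ is alternating, $c(g,g')=0$ whenever one of $g$, $g'$, $gg'$ stabilises $X$. In particular $\ell(\xi^{-1})=-\ell(\xi)$, and $\ell$ is a homomorphism on the preimage of the stabiliser of $X$.

Choose $r$ with $r^2\ne0,1$. The first relation in (9) gives $\ell(x_+(t))=0$ for all $t$. By (b), we may compute $c$ in the first hyperbolic plane. For $t\neq0$, the second relation then gives
$$\ell(x_-(t))=\tau(X,Y,u_{1/t}Y)=\langle t\rangle .$$
Hence $\ell(\omega(r))=-\langle r\rangle$ and $\ell(\eta(r))=\langle1\rangle-\langle r\rangle$. Finally,
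$$\ell(\{r,s\})=\langle1\rangle-\langle r\rangle-\langle s\rangle+\langle rs\rangle=\langle1,-r,-s,rs\rangle.\qquad∎$$

## 6. The first Chern class

Let $G$ be $\mathrm{Sp}_{2n}\mathbb R$ or $\mathrm{SU}(n,n)$. In both cases the signature identifies $W$ with $\mathbb Z$ and $I\!I$ with $4\mathbb Z$. In the real case we complexify all spaces and forms, which does not change signatures.

Let $P_+=(1-iH)/2$ be the orthogonal projection onto $M_+=\ker(H-i)$, and put
$$\Delta(g)=\det(1-P_++gP_+).$$
This is the determinant of the diagonal block of $g$ on $M_+$. It is nonzero, because $g$ preserves the hermitian form $-ih$, which is positive definite on $M_+$ and negative definite on $\ker P_+$.

By polar decomposition, $G$ deformation retracts onto $\mathrm U(n)$, respectively $\mathrm S(\mathrm U(n)\times \mathrm U(n))$. There $\Delta$ is the determinant of the factor acting on $M_+$. So the winding number of $\Delta$ identifies $\pi_1G$ with $\mathbb Z$. The universal cover $\widetilde G$ is thus pulled back from the universal cover of $\mathbb C^\times$ by this determinant, which is the standard description of the first Chern class.

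**Proof of (e).** Let $w=(g_1,\dots,g_k)$ be a word in shears. For $0\le s\le1$, let $w_s$ be the word with letters $1+s(g_j-1)$. These are again shears in $G$. The path $\gamma_w(s)=\bar w_s$ runs from 1 to $\bar w$, and $w\mapsto[\gamma_w]\in\widetilde G$ is multiplicative. We claim that for every relation $w$,
$$\operatorname{wind}(\Delta\circ\gamma_w)=\tfrac14\operatorname{sig}\mu(w).\tag{10}$$

Put $q_+=q_{P_+}$, and follow the broken line of $N\times N$ matrices
$$a\ \longrightarrow\ q_+\ \longrightarrow\ q.$$

*The determinant.* For any word, (7), (4) and the identity $\det(1-AB)=\det(1-BA)$ give
$$\det q_+=\det b\cdot\det(1-vdP_+)=\det b\cdot\Delta(\bar w).$$
For $s>0$, passing from $w$ to $w_s$ leaves $E$ and $v$ unchanged and divides the diagonal blocks of $b$ by $s$. So $s\,q_+(w_s)=(1-s)a+s\,q_+(w)$, and
$$\det\big((1-s)a+sq_+\big)=\det a\cdot\Delta(\gamma_w(s)).$$
This also holds for $s=0$. The second segment consists of forms $q_P$, so its determinant is constant by Proposition 4. Thus all matrices on the broken line are invertible, and $\arg\det$ changes along it by $2\pi\operatorname{wind}(\Delta\circ\gamma_w)$.

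*The eigenvalues.* The matrices $a$ and $q$ are hermitian. For $q_+$, equation (3) with $m=ve$ gives
$$2i\operatorname{Im}q_+(e,e)=m^*(H-2HP_+)m=-i\,|m|^2.$$
So every matrix $Z$ on the broken line satisfies $\operatorname{Im}(e^*Ze)\le0$. Its eigenvalues are therefore nonzero and lie in the closed lower half-plane. The sum of their arguments, taken in $[-\pi,0]$, is a continuous branch of $\arg\det Z$. For hermitian $Z$ it equals $\frac\pi2(\operatorname{sig}Z-N)$. So $\arg\det$ changes by
$$\tfrac\pi2(\operatorname{sig}q-\operatorname{sig}a)=\tfrac\pi2\operatorname{sig}\mu(w).$$
This proves (10).

Finally, consider the section $g\mapsto[\gamma_{w_g}]$ of $\widetilde G\to G$. Its cocycle is the difference of the winding numbers of the two relations in (8). By (10), this is exactly $\frac14\operatorname{sig}\tilde c$. ∎

## 7. Agreement with the earlier definitions

**The class of Kramer and Tent.** Their cochain on pairwise opposite triples is defined by $(gX,gY,gu_tY)\mapsto[t]$. By (a), it is the restriction of $\tau$.

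Let $F_*$ be the homogeneous bar resolution of $U$, and let $C_*$ be the acyclic complex of all tuples of Lagrangians. Let $C'_*\subset C_*$ be spanned by the tuples whose entries are pairwise equal or opposite. Their group cohomology class is, by definition, the unique class whose pullback to $F_*\otimes C'_*$ is the class of $\tau$.

There are two augmentation-preserving $U$-chain maps $F_*\otimes C'_*\to C_*$. One factors through the inclusion of $C'_*$. The other factors through the map $F_*\to C_*$, $(g_i)\mapsto(g_iX)$. They are $U$-homotopic, because the source is free and the target is acyclic. Pulling back $\tau$ along both shows that their class is $[c]$. The same argument shows that $[c]$ does not depend on the base Lagrangian.

**The group $EU$.** In [KT] this group is generated by the Eichler transformations. These are the isometries that fix a nonzero isotropic vector $e$ and act trivially on $e^\perp/eD$.

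A shear $g$ has $E_g$ totally isotropic, so by (F2) it is conjugate to some $u_t$. Splitting $t$ into diagonal entries and pairs of opposite off-diagonal entries writes $u_t$ as a product of Eichler transformations.

Conversely, an Eichler transformation is conjugate to one with $e\in X$. It then acts on $X$ as $1+A$ with $A^2=0$. So it equals $u_t\cdot\operatorname{diag}(1+A,1-A^*)$ for some $t$, which is a product of two shears.

**Kashiwara's index** (compare [KT, 8.2, 8.7]). In the symplectic case with $\operatorname{char}D\ne2$, this is the class of the quadratic form $h(x,y)+h(y,z)+h(z,x)$ on $L_0\oplus L_1\oplus L_2$. As in [Th, §7], consider the totally isotropic summand $L_0$. Its orthogonal is $\{y-z\in L_0\}$, and there the form equals $h(y,z)$. The map $(x,y,z)\mapsto(z-y,y,-z)$ is a form-preserving surjection from this orthogonal onto $T(L_0,L_1,L_2)$. By Lemma 1, Kashiwara's index equals $\tau$ on all triples.
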